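\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Mullins-Sekerka by direct comparison]{Mullins-Sekerka from minimizing movements\\ by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambolle and Laux showed that Otto's time discretization of the one-phase Mullins-Sekerka equation converges to a varifold solution which dissipates energy at the optimal rate. We give a more direct proof of their theorem under the same hypotheses. Each time step is compared with an explicit deformation of the preceding one. This single family of competitors yields both the distributional equation and the sharp energy inequality, without De Giorgi's variational interpolation or the metric slope.

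\medskip

\noindent\textbf{Math.\ Subject Classification}: 35A15, 35R37, 49Q20, 49Q22, 76D27
\end{abstract}

\maketitle

\section{Introduction}

A drop of viscous fluid between two close plates moves according to Darcy's law. The pressure on its boundary is set by surface tension and, for a magnetized ferrofluid, by a non-local repulsion. The resulting free boundary problem is the one-phase Mullins-Sekerka equation \eqref{eq:strong}. Otto \cite{Otto} described it as a gradient flow for the Wasserstein distance, in the spirit of \cite{JKO}, and proposed an implicit time discretization. Chambolle and Laux \cite{CL} showed that this scheme converges to a varifold solution with the optimal rate of energy dissipation.

\medskip

This note gives a more direct proof of their theorem. Let $E_n$ be the iterates, $\uu^n$ their velocities, $h$ the time step and $\E$ the energy. Comparing $E_{n+1}$ with $E_n$ yields only half of the dissipation. We compare it instead with $E_n$ \emph{moved along a vector field $\xi$ for the time $h$}. This motion costs $\frac h2\int_{E_n}|\xi|^2$, and it changes the energy by $-h\int\uu^n\cdot\xi$ because $E_n$ is itself a minimizer. Up to small errors, therefore,
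\[
\frac{\E(E_{n+1})-\E(E_n)}h+\frac12\int|\uu^{n+1}|^2\,dx+\int_{E_n}\Big(\uu^n\cdot\xi-\frac12|\xi|^2\Big)dx\le0 .
\]
We sum over $n$, let $h\downarrow0$, and then let $\xi$ approach the limit velocity. This gives the missing half. The distributional equation is a by-product, and the De Giorgi-type relation of \cite{CL} then follows from Young's inequality.

The comparison replaces the variational interpolation, the metric slope and the lower bound for the slope used in \cite{CL}. Kantorovich potentials and the interpolation inequality of \cite[\S5]{CL} are not needed either, and no result of \cite{CL} is used.

One point requires care: to reach the limit velocity, $\xi$ must be allowed to have sources outside the fluid, see Remark~\ref{rem:hole}. In \cite[\S4, Step~2]{CL} the sharp constant rests on the assertion that the velocities of the variational interpolants have the same weak limit as those of the scheme, for which the reader is referred to the derivation of the continuity equation. We do not see how to obtain it in that way, since the difference quotients of the interpolants do not telescope. Our argument is independent of this assertion. Its one technical step is the construction of the deformations for fields with sources, in Lemma~\ref{lem:def}.

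\medskip

The closest precedent for the method is the work of De Gennaro and Stuvard \cite{DS} on mean curvature flow. They obtain Brakke's inequality by comparing each iterate with the image of the previous one under a smooth flow and then optimizing over the vector field. They need curvature estimates and a calibration. Here the deformation is itself a transport map, so no regularity theory enters; the difficulty is incompressibility instead. The orthogonality argument at the end of Step~3 in \S\ref{sec:convergence} comes from the theory of congested crowd motion, see \cite{MRS} and \cite[Lemmas 2.1 and 2.3]{DM}. The basic energy estimate and the derivation of the continuity equation are the usual ones from \cite{JKO,CL}. For sharp energy inequalities obtained through De Giorgi's interpolation \cite{AGS} in related problems we refer to \cite{KL,LO}, and for the two-phase Mullins-Sekerka equation to \cite{LS,Roger,HS}.

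\medskip

We state the theorem in \S\ref{sec:result}, extract a limit in \S\ref{sec:compactness}, and identify it in \S\ref{sec:convergence}. The deformations are constructed in \S\ref{sec:deformation}.

\section{Statement of the main result}\label{sec:result}

Let $k\in L^1(\R^d)$ be non-negative and even, with $\int k=1$. The equation for the sets $E(t)\subset\R^d$ and the velocity $\uu$ is
\begin{equation}\label{eq:strong}
\begin{aligned}
\uu&=-\nabla p, & \Div\uu&=0 &&\text{in }E(t),\\
V&=\uu\cdot\nu, & p&=H+2k*\chi_{E(t)} &&\text{on }\partial E(t),
\end{aligned}
\end{equation}
where $\nu$, $V$ and $H$ are the outer normal, the normal velocity and the mean curvature. With $P$ denoting the perimeter, the energy is
\[
\E(A):=P(A)+N(A),\qquad N(A):=\int_A k*\chi_A\,dx .
\]
We write $\nu_A=-\nabla\chi_A/|\nabla\chi_A|$ for the outer normal of a set of finite perimeter, and $\|\cdot\|$ for the norm of $L^2(\R^d)$.

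The initial set $E_0$ has positive volume and satisfies
\begin{equation}\label{eq:standing}
P(E_0)<\infty,\qquad\int_{E_0}(1+|x|^2)\,dx<\infty .
\end{equation}
Given $h>0$, Otto's scheme selects for $n\ge1$ any minimizer $E_n$ of
\begin{equation}\label{eq:mm}
\frac1{2h}W_2^2(\chi_A,\chi_{E_{n-1}})+\E(A)\qquad\text{among sets with }|A|=|E_0|,
\end{equation}
where $W_2$ is the quadratic Wasserstein distance. We put $E_h(t):=E_{[t/h]}$.

\begin{theorem}[Chambolle--Laux]\label{thm}
Assume \eqref{eq:standing}. There are a subsequence $h\downarrow0$, an $L^1$-continuous family of sets $E(t)$ satisfying \eqref{eq:standing}, and $\uu\in L^2(\R^d\times(0,\infty);\R^d)$ such that
\begin{equation}\label{eq:conv}
\sup_{t\in[0,T]}|E_h(t)\triangle E(t)|\to0\qquad\text{for all }T<\infty,
\end{equation}
\begin{equation}\label{eq:cont}
-\int_0^\infty\int_{E(t)}(\partial_t\zeta+\uu\cdot\nabla\zeta)\,dx\,dt=\int_{E_0}\zeta(0)\,dx
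\end{equation}
for all $\zeta\in C_c^\infty(\R^d\times[0,\infty))$, and
\begin{equation}\label{eq:sharp}
\E(E(T))+\int_0^T\int_{E(t)}|\uu|^2\,dx\,dt\le\E(E_0)\qquad\text{for all }T>0.
\end{equation}
The measures $\mu^h:=\delta_{\nu_{E_h(t)}}\otimes|\nabla\chi_{E_h(t)}|\,dt$ converge weakly-$*$ to a non-negative measure $\mu=\mu_t\,dt$ on $\Sph\times\R^d\times[0,\infty)$ with
\begin{equation}\label{eq:compat}
-\nabla\chi_{E(t)}=\int_{\Sph}\tilde\nu\,\mu_t(d\tilde\nu,\cdot),\qquad\text{hence}\qquad|\nabla\chi_{E(t)}|\le\mu_t(\Sph\times\cdot).
\end{equation}
Set
\[
F_t(\xi):=\int(\Div\xi-\tilde\nu\cdot D\xi\,\tilde\nu)\,d\mu_t(\tilde\nu,x)+2\int k*\chi_{E(t)}\;\xi\cdot\nu_{E(t)}\,|\nabla\chi_{E(t)}| .
\]
Then for all $\xi\in C_c^\infty(\R^d\times(0,\infty);\R^d)$ with $\Div\xi=0$,
\begin{equation}\label{eq:weak}
-\int_0^\infty\int_{E(t)}\uu\cdot\xi\,dx\,dt=\int_0^\infty F_t(\xi(t))\,dt,
\end{equation}
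and for almost all $T$ and all such $\xi$,
\begin{multline}\label{eq:DG}
\mu_T(\Sph\times\R^d)+N(E(T))+\frac12\int_0^T\int_{E(t)}|\uu|^2\,dx\,dt\\
+\int_0^TF_t(\xi(t))\,dt-\frac12\int_0^T\int_{E(t)}|\xi|^2\,dx\,dt\le\E(E_0).
\end{multline}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{CL}. There $\mu$ is called an oriented integral varifold, with the specification that this means a non-negative measure. Rectifiability and integer multiplicity are asserted neither there (see \cite[Remark 3]{CL}) nor here.
\end{remark}

\begin{remark}\label{rem:hole}
Optimizing \eqref{eq:DG} over $\xi$ does not give \eqref{eq:sharp}. On a shell $\{r<|x|<R\}$, the velocity $x/|x|^d$, which changes the volume of the hole, is $L^2$-orthogonal to every field that is divergence free on all of $\R^d$. We shall therefore use fields that are divergence free only in the fluid.
\end{remark}

Besides the basic theory of $BV$ functions, we rely on three classical facts.
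\begin{itemize}
\item $W_2$ is a distance between measures of equal mass and finite second moment, and $W_2(\chi_A,\chi_B)$ is attained by a transport map \cite[Theorems 7.3 and 2.12]{Villani}.
\item If $B$ is a ball and $0<|A\cap B|\le\frac12|B|$, then $|A\cap B|^{1-1/d}\le C(d)P(A;B)$ \cite[Proposition 12.37]{Maggi}.
\item If $X$ is a diffeomorphism of $\R^d$, then $P(X(A))=\int|(\cof DX)\nu_A|\,|\nabla\chi_A|$ \cite[Proposition 17.1]{Maggi}.
\end{itemize}
For the non-local term, the evenness of $k$ gives
\begin{equation}\label{eq:N}
N(B)-N(A)=\int(\chi_B-\chi_A)\;k*(\chi_B+\chi_A)\,dx,
\end{equation}
so $N$ is $L^1$-continuous. Moreover,
\begin{equation}\label{eq:k}
|k*\chi_B(x+z)-k*\chi_A(x)|\le\|k(\cdot+z)-k\|_{L^1}+\sup_{|S|\le|A\triangle B|}\int_Sk\,dy,
\end{equation}
and the right-hand side tends to zero with $|z|+|A\triangle B|$.

Below, the symbols $\lesssim$, $O(\cdot)$ and $o(\cdot)$ refer to $h\downarrow0$. They depend only on $d$, $k$, $|E_0|$ and the bound $M$ introduced in the next section.

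\section{Compactness}\label{sec:compactness}

Let $\K_M$ be the class of sets $A$ with $|A|=|E_0|$, $P(A)\le M$ and $\int_A|x|^2dx\le M$. It is compact in $L^1(\R^d)$, by compactness in $BV$ and tightness. In particular, \eqref{eq:mm} has minimizers by the direct method. Let $S_n$ be the optimal map from $E_n$ to $E_{n-1}$, and put
\[
\uu^n:=\chi_{E_n}\frac{\id-S_n}h,\qquad\uu^0:=0,\qquad\uu_h(t):=\uu^{[t/h]},
\]
so that $W_2(\chi_{E_n},\chi_{E_{n-1}})=h\|\uu^n\|$.

\begin{lemma}[Compactness]\label{lem:comp}
For every $T$ there is $M$ such that $E_h(t)\in\K_M$ for $t\le T$ and $h\le1$. Along a subsequence, \eqref{eq:conv} holds with an $L^1$-continuous family $E(t)$ satisfying \eqref{eq:standing}, and $\uu_h\rightharpoonup\uu$ in $L^2(\R^d\times(0,\infty))$, where $\uu(t)$ vanishes outside $E(t)$.
\end{lemma}

\begin{proof}
Comparison of $E_n$ with $E_{n-1}$ gives
\begin{equation}\label{eq:basic}
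\E(E_n)+\frac h2\|\uu^n\|^2\le\E(E_{n-1}),\qquad\text{so}\qquad\int_0^\infty\|\uu_h\|^2\,dt\le2\E(E_0).
\end{equation}
By the triangle and Cauchy--Schwarz inequalities,
\[
W_2^2(\chi_{E_h(t)},\chi_{E_h(s)})\le2\E(E_0)(|t-s|+h).
\]
With $s=0$ this bounds the second moments, which proves the first claim.

If $A_j,B_j\in\K_M$ and $W_2(\chi_{A_j},\chi_{B_j})\to0$, then $|A_j\triangle B_j|\to0$. Indeed, along any subsequence where both converge in $L^1$, the two limits agree on Lipschitz test functions. Hence $|E_h(t)\triangle E_h(s)|\le\omega_T(|t-s|+h)$ on $[0,T]$ for some modulus of continuity $\omega_T$. A diagonal subsequence converges at all rational times, and thus uniformly on each $[0,T]$, to a continuous curve in $\K_M$. By \eqref{eq:basic} we may assume $\uu_h\rightharpoonup\uu$, and the identity $\uu_h=\chi_{E_h}\uu_h$ passes to the limit.
\end{proof}

\section{Convergence}\label{sec:convergence}

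Let $K(x):=x/(|\Sph|\,|x|^d)$, so that $\Div K=\delta_0$. For a set $A$ and any field $\eta\in C_c^\infty(\R^d;\R^d)$ we define
\[
\Pi_A\eta:=\eta-K*(\chi_A\Div\eta),\qquad\text{so that}\qquad\Div\Pi_A\eta=(1-\chi_A)\Div\eta .
\]
Splitting the convolution at radius $r$ shows that
\begin{equation}\label{eq:K}
\sup|K*g|\lesssim r\|g\|_{L^\infty}+r^{1-d}\|g\|_{L^1}\qquad\text{for all }r>0.
\end{equation}
Thus $\Pi_A\eta$ is bounded, and it changes little in the supremum norm when $A$ changes little in $L^1$. The first variation of the energy is
\[
\E'(A)[\xi]:=\int\big(\Div\xi-\nu_A\cdot D\xi\,\nu_A+2k*\chi_A\;\xi\cdot\nu_A\big)|\nabla\chi_A| .
\]

\begin{proof}[Proof of Theorem \ref{thm}]
We take $E$ and $\uu$ from Lemma \ref{lem:comp}.

\smallskip
\noindent\emph{Step 1: The continuity equation \eqref{eq:cont}.}
Let $\varphi\in C_c^\infty(\R^d)$. Since $S_n=\id-h\uu^n$ pushes $\chi_{E_n}$ to $\chi_{E_{n-1}}$, Taylor's formula gives
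\[
\Big|\int_{E_n}\varphi\,dx-\int_{E_{n-1}}\varphi\,dx-h\int\uu^n\cdot\nabla\varphi\,dx\Big|\le h^2\|\uu^n\|^2\sup|D^2\varphi| .
\]
By \eqref{eq:basic} the sum of these errors vanishes with $h$. Hence
\begin{equation}\label{eq:cont2}
\int_{E(t)}\varphi\,dx-\int_{E_0}\varphi\,dx=\int_0^t\int\uu\cdot\nabla\varphi\,dx\,d\tau\qquad\text{for all }t\ge0,
\end{equation}
and by density this holds for all $\varphi\in H^1(\R^d)$. Taking $\varphi=\partial_t\zeta(t)$ and integrating in $t$ gives \eqref{eq:cont}.

\smallskip
\noindent\emph{Step 2: Two comparisons.}
Fix $T$ and $\eta\in C_c^\infty(\R^d\times(0,\infty);\R^d)$. Choose $M$ as in Lemma \ref{lem:comp}, and so large that every $\eta(t)$ is supported in $B_M$ with $C^2$-norm at most $M$. For $t\in[h,T]$ put $n=[t/h]$ and $\xi_h=\xi_h(t):=\Pi_{E_n}\eta(t)$. Lemma \ref{lem:def} in \S\ref{sec:deformation}, applied to $E_n$ and $\eta(t)$, provides a number $L$ and sets $A_s$, $|s|\le h$, of volume $|E_0|$ with
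\[
\E(A_s)=\E(E_n)+sL+o(h),\qquad W_2\big(\chi_{A_s},(\id+s\xi_h)_\sharp\chi_{E_n}\big)=o(h).
\]

First we compare $E_n$ with $A_s$. Using the coupling $(\id+s\xi_h,S_n)_\sharp\chi_{E_n}$,
\[
W_2(\chi_{A_s},\chi_{E_{n-1}})\le\|h\uu^n+s\chi_{E_n}\xi_h\|+o(h).
\]
Expanding the square, the minimality of $E_n$ yields, for some $\omega=o(1)$,
\[
-s\Big(L+\int\uu^n\cdot\xi_h\,dx\Big)\lesssim\frac{s^2}h+\omega h(1+\|\uu^n\|).
\]
With $s=\pm\sqrt\omega\,h$ this becomes
\begin{equation}\label{eq:EL}
\Big|L+\int\uu^n\cdot\xi_h\,dx\Big|\le o(1)(1+\|\uu^n\|).
\end{equation}

Next we compare $E_{n+1}$ with $A_h$. As $W_2(\chi_{A_h},\chi_{E_n})\le h\|\chi_{E_n}\xi_h\|+o(h)$, we get
\[
\E(E_{n+1})+\frac h2\|\uu^{n+1}\|^2\le\E(E_n)+hL+\frac h2\int_{E_n}|\xi_h|^2\,dx+o(h).
\]
Eliminating $L$ by \eqref{eq:EL},
\[
\frac{\E(E_{n+1})-\E(E_n)}h+\frac12\|\uu^{n+1}\|^2+\int_{E_n}\Big(\uu^n\cdot\xi_h-\frac12|\xi_h|^2\Big)dx\le o(1)(1+\|\uu^n\|).
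\]
For small $h$ this also holds for $t<h$, by \eqref{eq:basic}, since then $\eta(t)=0$.

Integrate over $0<t<h[T/h]$. The first term telescopes, and the integral of the right-hand side tends to zero by \eqref{eq:basic}. By \eqref{eq:conv} and \eqref{eq:K}, the fields $\xi_h$ converge uniformly to $\xi(t):=\Pi_{E(t)}\eta(t)$, so $\chi_{E_h}\xi_h\to\chi_E\xi$ strongly in $L^2(\R^d\times(0,T))$. Since $\uu_h\rightharpoonup\uu$, we obtain
\begin{equation}\label{eq:dual}
\limsup_{h\downarrow0}\E(E_h(T))+\int_0^T\int_{E(t)}\Big(\frac12|\uu|^2+\uu\cdot\xi-\frac12|\xi|^2\Big)dx\,dt\le\E(E_0).
\end{equation}

\smallskip
\noindent\emph{Step 3: The energy inequality \eqref{eq:sharp}.}
We claim that $\uu$ lies in the $L^2$-closure of the linear space of all fields $\chi_E\Pi_E\eta$. Let $w\in L^2(\R^d\times(0,\infty);\R^d)$ be orthogonal to this space. We must show that $w$ is orthogonal to $\uu$, and we may assume $w=\chi_Ew$.

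Testing with products $a(t)\eta(x)$, with $\eta$ in a countable dense family, we find for almost every $t$ and all $\eta\in C_c^\infty(\R^d;\R^d)$ that
\[
0=\int w(t)\cdot\Pi_{E(t)}\eta\,dx=\int\big(w(t)\cdot\eta+q\Div\eta\big)\,dx,
\]
where, $K$ being odd,
\[
q(x):=\chi_{E(t)}(x)\int K(x-y)\cdot w(y,t)\,dy .
\]
Here $q\in L^2$, because $K\in L^1+L^\infty$, $w(t)\in L^1\cap L^2$ and $|E(t)|<\infty$. Thus $w(t)=\nabla q$ for a function $q\in H^1(\R^d)$ that vanishes outside $E(t)$.

Let $\varphi\in H^1(\R^d)$ be the positive or the negative part of $q$. Then $\tau\mapsto\int_{E(\tau)}\varphi\,dx$ is maximal at $\tau=t$. If $t$ is a Lebesgue point of $\uu\colon(0,\infty)\to L^2(\R^d)$, this function is differentiable at $t$ with derivative $\int\uu(t)\cdot\nabla\varphi\,dx$, by \eqref{eq:cont2}. The derivative must vanish. Hence $\int\uu(t)\cdot w(t)\,dx=0$ for almost every $t$, which proves the claim.

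We may therefore let $\chi_E\xi\to\uu$ in \eqref{eq:dual}. Setting $\bar P(t):=\limsup_{h\downarrow0}P(E_h(t))$, we arrive at
\begin{equation}\label{eq:master}
\bar P(T)+N(E(T))+\int_0^T\int_{E(t)}|\uu|^2\,dx\,dt\le\E(E_0)\qquad\text{for all }T>0.
\end{equation}
Since $P(E(T))\le\bar P(T)$, this contains \eqref{eq:sharp}.

\smallskip
\noindent\emph{Step 4: The varifold, and \eqref{eq:compat}--\eqref{eq:DG}.}
The perimeters are bounded by $\E(E_0)$, so $\mu^h\rightharpoonup\mu$ along a further subsequence. For relatively open intervals $I\subset[0,\infty)$, lower semicontinuity and Fatou's lemma give $\mu(\Sph\times\R^d\times I)\le\int_I\bar P\,dt$. Hence $\mu=\mu_t\,dt$ with
\begin{equation}\label{eq:mass}
\mu_t(\Sph\times\R^d)\le\bar P(t)\qquad\text{for almost every }t.
\end{equation}
Passing to the limit in $\int\psi\cdot\tilde\nu\,d\mu^h=\int_0^\infty\int_{E_h(t)}\Div\psi\,dx\,dt$ for test fields $\psi$ gives \eqref{eq:compat} for almost every $t$. For the remaining $t$ we define $\mu_t:=\delta_{\nu_{E(t)}}\otimes|\nabla\chi_{E(t)}|$.

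Now let $\Div\xi=0$, and apply Step 2 with $\eta=\xi$ and $T$ beyond its support. Then $\xi_h=\xi$, and $L=\E'(E_n)[\xi(t)]+o(1)$ by Lemma \ref{lem:def}. Integrating \eqref{eq:EL},
\[
\int_0^\infty\Big(\int\uu_h\cdot\xi\,dx+\E'(E_h(t))[\xi(t)]\Big)dt\to0 .
\]
The perimeter part of $\E'$ is the integral of a fixed test function against $\mu^h$, so it converges. The non-local part converges boundedly for each $t$, since $k*\chi_{E_h(t)}$ tends uniformly to the continuous function $k*\chi_{E(t)}$ by \eqref{eq:k}, while $\nabla\chi_{E_h(t)}\rightharpoonup\nabla\chi_{E(t)}$. This proves \eqref{eq:weak}.

Finally, multiplying $\xi$ by cut-off functions of time shows that \eqref{eq:weak} also holds with $\int_0^T$ in place of $\int_0^\infty$. The terms of \eqref{eq:DG} containing $\xi$ thus equal
\[
-\int_0^T\int_{E(t)}\Big(\uu\cdot\xi+\frac12|\xi|^2\Big)dx\,dt\le\frac12\int_0^T\int_{E(t)}|\uu|^2\,dx\,dt,
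\]
and \eqref{eq:DG} follows from \eqref{eq:master} and \eqref{eq:mass}.
\end{proof}

\section{A deformation lemma}\label{sec:deformation}

\begin{lemma}\label{lem:def}
Let $A\in\K_M$ and $\eta\in C_c^\infty(B_M;\R^d)$ with $\|\eta\|_{C^2}\le M$, and put $\xi:=\Pi_A\eta$. For all $h$ below a threshold independent of $A$ and $\eta$, there are a number $L$ and sets $A_s$, $|s|\le h$, with $|A_s|=|A|$ and
\begin{align}
W_2\big(\chi_{A_s},(\id+s\xi)_\sharp\chi_A\big)&=o(h),\label{eq:defW}\\
\E(A_s)&=\E(A)+sL+o(h),\label{eq:defE}
\end{align}
uniformly in $A$, $\eta$ and $s$. If $\Div\eta=0$, then $L=\E'(A)[\eta]+o(1)$.
\end{lemma}

For $\Div\eta=0$ this is the usual first variation along the flow of $\eta$. In general we keep only the sources of $\xi$ around which $A$ has density at most $\theta\ll h$, and we smooth the field at a scale $\ell\gg h$.

\begin{proof}
Put $\ell:=h|\log h|$ and $\theta:=h/|\log h|$.

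\smallskip
\noindent\emph{Step 1: The vector field.}
Let $m(x):=|A\cap B_{2\ell}(x)|/|B_{2\ell}|$ and $G:=\{m>\theta\}$. We have
\[
|\{m>\tfrac12\}\triangle A|\le2\|m-\chi_A\|_{L^1}\lesssim\ell P(A).
\]
Where $\theta<m(x)\le\frac12$, the relative isoperimetric inequality gives $P(A;B_{2\ell}(x))\gtrsim(\theta\ell^d)^{1-1/d}$. Since $\int P(A;B_{2\ell}(x))\,dx=|B_{2\ell}|P(A)$, we conclude that
\[
|G\triangle A|\lesssim\ell+\ell\,\theta^{1/d-1}\lesssim h^{1/d}|\log h|^2=o(1).
\]

Let $\rho_\ell$ be a standard mollifier supported in $B_\ell$, and set $v:=\rho_\ell*\Pi_G\eta$. The function $\rho_\ell*(\chi_G\Div\eta)-\chi_A\Div\eta$ is bounded, and its $L^1$-norm is $O(|G\triangle A|+\ell)$. Moreover, $D^2(K*\rho_1)$ is smooth and decays like $|x|^{-d-1}$, so $\|D^2(K*\rho_\ell)\|_{L^1}\lesssim\ell^{-1}$ by scaling. With \eqref{eq:K} we obtain
\begin{equation}\label{eq:v}
|v-\xi|=o(1),\qquad|v|\lesssim1,\qquad|D^2v|\lesssim\ell^{-1},\qquad|Dv|\lesssim\ell^{-1/2}
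\end{equation}
on $\R^d$, the last bound following from the previous two by Taylor's formula.

Since $\Div v=\rho_\ell*((1-\chi_G)\Div\eta)$, we have
\begin{equation}\label{eq:div}
|\Div v(y)|\lesssim f(x):=\ell^{-d}\,|(B_{2\ell}(x)\cap B_M)\setminus G|\qquad\text{if }|y-x|\le\ell .
\end{equation}
The function $f$ is bounded and supported in $B_{M+1}$. By Fubini's theorem,
\begin{equation}\label{eq:f}
\int_A(1+|x|^2)f\,dx\lesssim\int_{B_M\setminus G}m\,dx\lesssim\theta .
\end{equation}

\smallskip
\noindent\emph{Step 2: The flow.}
The field $b(x):=x/\sqrt{1+|x|^2}$ is bounded with bounded derivatives, and $\Div b\ge(1+|x|^2)^{-3/2}$. For $|\varepsilon|\le1$ let $X_\tau$ be the flow of $w:=v+\varepsilon b$, and let $J_\tau:=\det DX_\tau$. For $|\tau|\le h$, the bounds \eqref{eq:v} and Gronwall's lemma give $|X_\tau-\id|\lesssim h$ and $|DX_\tau-I|\lesssim h\ell^{-1/2}$. Inserting these into $\partial_\tau X_\tau=w(X_\tau)$ and $\partial_\tau DX_\tau=Dw(X_\tau)DX_\tau$, and using $h^2/\ell=o(h)$, we get
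\begin{equation}\label{eq:flow}
X_\tau=\id+\tau w+o(h),\qquad DX_\tau=I+\tau Dw+o(h),\qquad|\tau Dw|^2=o(h).
\end{equation}
Also $J_\tau=1+O(h)$, because $\Div w$ is bounded, and
\begin{equation}\label{eq:J}
J_s-1=\int_0^s(\Div v+\varepsilon\Div b)(X_\tau)\,J_\tau\,d\tau .
\end{equation}

Fix $s$ with $0<|s|\le h$. Since $|X_\tau-\id|\le\ell$, \eqref{eq:div}, \eqref{eq:f} and \eqref{eq:J} yield
\[
\frac{|X_s(A)|-|A|}s=O(\theta)+\frac\varepsilon s\int_0^s\int_A\Div b(X_\tau)\,J_\tau\,dx\,d\tau .
\]
The factor multiplying $\varepsilon$ is $\gtrsim1$, because by the moment bound half of $A$ lies in a fixed ball. The left-hand side is continuous in $\varepsilon$, so it vanishes for some $\varepsilon=O(\theta)$. We fix this $\varepsilon$ and define $A_s:=X_s(A)$; for $s=0$ we take $A_0:=A$. Then $|A_s|=|A|$, and $|J_s-1|\lesssim h(f+\theta)$ gives
\begin{equation}\label{eq:defect}
\int_A(1+|x|^2)|J_s-1|\,dx\lesssim h\theta=o(h^2).
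\end{equation}

\smallskip
\noindent\emph{Step 3: Proof of \eqref{eq:defW}.}
We have $\chi_{A_s}=(X_s)_\sharp(J_s\chi_A)$. Couple this measure to $(\id+s\xi)_\sharp\chi_A$ by pushing the common part $\min(J_s,1)\chi_A$ forward under $(X_s,\id+s\xi)$, and matching the two remainders, which have equal mass, in any way. Using $|x-y|^2\le2|x|^2+2|y|^2$ for the remainders, the cost is
\[
\lesssim\int_A|X_s-\id-s\xi|^2\,dx+\int_A(1+|x|^2)|J_s-1|\,dx .
\]
This is $o(h^2)$ by \eqref{eq:v}, \eqref{eq:flow} and \eqref{eq:defect}.

\smallskip
\noindent\emph{Step 4: Proof of \eqref{eq:defE}.}
For small matrices $Z$ and unit vectors $\nu$ one has $|\cof(I+Z)\nu|=1+\operatorname{tr}Z-\nu\cdot Z\nu+O(|Z|^2)$. Thus \eqref{eq:flow} gives
\[
P(A_s)=P(A)+s\int(\Div w-\nu_A\cdot Dw\,\nu_A)\,|\nabla\chi_A|+o(h).
\]

For $\varphi\in C_c^1(\R^d)$, the function $g_\tau:=\varphi(X_\tau)J_\tau$ satisfies $g_{\tau+\sigma}=g_\tau(X_\sigma)J_\sigma$, and hence $\partial_\tau g_\tau=\Div(g_\tau w)$. By the Gauss--Green formula,
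\[
\int(\chi_{A_s}-\chi_A)\varphi\,dx=\int_0^s\int\varphi(X_\tau)J_\tau\;w\cdot\nu_A\,|\nabla\chi_A|\,d\tau .
\]
This shows that $|A_s\triangle A|\lesssim h$, and the identity extends to bounded continuous $\varphi$. Take $\varphi=k*(\chi_{A_s}+\chi_A)$. Then $\varphi(X_\tau)J_\tau=2k*\chi_A+o(1)$ by \eqref{eq:k}, and \eqref{eq:N} gives
\[
N(A_s)=N(A)+2s\int k*\chi_A\;w\cdot\nu_A\,|\nabla\chi_A|+o(h).
\]

Altogether, $\E(A_s)=\E(A)+s\E'(A)[w]+o(h)$. As $\E'(A)[\varepsilon b]=O(\theta)$, this is \eqref{eq:defE} with $L:=\E'(A)[v]$, which does not depend on $s$. If $\Div\eta=0$, then $v=\rho_\ell*\eta$ differs from $\eta$ by $O(\ell)$ in $C^1$, so $L=\E'(A)[\eta]+o(1)$.
\end{proof}

\end{document}
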